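\documentclass[11pt]{article}

\usepackage{amssymb,mathtools,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{titlesec}
\titleformat{\section}{\centering\large\scshape}{\thesection.}{.5em}{}
\titleformat{\subsection}{\large}{\thesubsection.}{.5em}{\bfseries}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\sumh}{\sideset{}{^h}\sum}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\newcommand{\half}{\tfrac12}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\large\bf A SHORT PROOF OF THE SIXTH MOMENT BOUND\\[.3em] FOR $\Gamma_1(q)$ $L$-FUNCTIONS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{.5em}

\begin{abstract}
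We give a short proof of Stucky's bound $O((\log q)^9)$ for the sixth moment of the central $L$-values of holomorphic cusp forms on $\Gamma_1(q)$, with $q$ prime. Bessel's inequality and an elementary count of lattice points take the place of the Petersson formula and of Voronoi summation for the ternary divisor function.
\end{abstract}

\section{Introduction}

There are few families of $L$-functions whose sixth moment can be bounded, unconditionally, by the conjectured power of the logarithm. One of them comes from the holomorphic cusp forms on $\Gamma_1(q)$, for which such a bound is due to Stucky \cite{Stucky}. The purpose of this paper is to prove his theorem by a much simpler method.

Fix an integer $k\geq2$ and let $q$ be an odd prime. For a character $\chi$ mod $q$ with $\chi(-1)=(-1)^k$, let $\mathcal H_\chi$ be the set of newforms
\[
f(z)=\sum_{n\geq1}\lambda_f(n)n^{\frac{k-1}{2}}e(nz),\qquad \lambda_f(1)=1,
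\]
in $S_k(\Gamma_0(q),\chi)$. They are pairwise orthogonal. If $k$ is odd there are no oldforms, and $\mathcal H_\chi$ is a basis. We need three standard facts about $f\in\mathcal H_\chi$. The first two (see \cite[Chapter 6]{Iwaniec}) are the Hecke relation
\begin{equation}\label{eq:Hecke}
\lambda_f(m)\lambda_f(n)=\sum_{g\mid(m,n)}\chi(g)\lambda_f\Big(\frac{mn}{g^2}\Big)
\end{equation}
and the Fricke relation
\begin{equation}\label{eq:Fricke}
f\Big(\frac{-1}{qz}\Big)=\eta_f(\sqrt q\,z)^k\bar f(z),\qquad |\eta_f|=1,
\end{equation}
where $\bar f$ is the form with coefficients $\overline{\lambda_f(n)}$. The third is Deligne's bound $|\lambda_f(n)|\leq\tau_2(n)$ from \cite{Deligne}, which serves only to ensure convergence and to discard a tail.

Put $L(f,s)=\sum_{n\geq1}\lambda_f(n)n^{-s}$, and define the harmonic average by
\[
\sumh_{f\in\mathcal H_\chi}\alpha_f=\frac{\Gamma(k-1)}{(4\pi)^{k-1}}\sum_{f\in\mathcal H_\chi}\frac{\alpha_f}{\|f\|^2},
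\qquad
\|f\|^2=\int_{\Gamma_0(q)\backslash\HH}|f(z)|^2y^{k-2}\,dx\,dy.
\]
The moment to be estimated is
\[
\mathcal M(q)=\frac{2}{\phi(q)}\sum_{\substack{\chi\bmod q\\ \chi(-1)=(-1)^k}}\ \sumh_{f\in\mathcal H_\chi}|L(f,\half)|^6.
\]
Our normalization of $\|f\|$ is the one under which Petersson's formula has the form used in \cite{CL,Stucky}. Integrating over $\Gamma_1(q)\backslash\HH$ instead would only make $\mathcal M(q)$ smaller.

Iwaniec and Xiaoqing Li \cite{IL} proved an asymptotic large sieve for this family, and Djankovi\'c \cite{Djankovic} deduced from it that $\mathcal M(q)\ll q^\varepsilon$. Chandee and Xiannan Li proved the same bound for the eighth moment \cite{CL8}. They also found an asymptotic formula, of order $(\log q)^9$, for the sixth moment with an additional short average along the critical line \cite{CL}. By adapting the latter work, Stucky \cite[Theorem 1.1]{Stucky} obtained the following theorem for odd $k\geq3$. Our proof treats all $k\geq 2$ alike.

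\begin{thm}\label{thm:Main}
For fixed $k\geq2$ and all odd primes $q$,
\[
\mathcal M(q)\ll(\log q)^9.
\]
\end{thm}

The proof in \cite{Stucky} passes through Petersson's formula, Weil's bound, a conductor lowering identity and Voronoi summation for $\tau_3$. It then estimates a residual term and eight dual sums of oscillatory integrals. None of these steps occurs here, and we use no result from the papers just mentioned.

We view $\mathcal M(q)$ as a second moment twisted by a Dirichlet polynomial of length about $q$. The closest result of that kind known to us is due to Zhou \cite{Zhou}, who handles a mollifier of length $q^{1-\varepsilon}$ by Petersson's formula and Poisson summation. Several of our tools are classical. Identity \eqref{eq:HeckeOnL} is a form of the action of Hecke operators on modular symbols, as in Manin \cite{Manin}. Formula \eqref{eq:Flip} is the usual functional equation for additive twists (compare \cite[Appendix A]{KMV}). Lemma \ref{lem:Classical} is the large sieve of Deshouillers and Iwaniec \cite{DI}, proved by the covering argument of Iwaniec \cite[Section 5.1]{Iwaniec} and Duke \cite{Duke}. The new step is to apply a covering argument to cones around rational points, with the character average built in (Lemma \ref{lem:Cones} and Section \ref{sec:A}). We prove all of these statements in full.

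\subsection{Notation}
Implied constants depend only on $k$. We write $e(z)=e^{2\pi iz}$, $z=x+iy$ and $d\mu=y^{-2}dx\,dy$. The symbol $\E$ denotes the weighted sum over $\chi$ and $f$ above, so that $\mathcal M(q)=\E|L(f,\half)|^6$. For a bounded measurable function $\Phi$ on $\HH$ which has period $1$ and vanishes for small $y$, we put
\[
[f,\Phi]=\int_0^\infty\!\!\int_0^1y^{k/2}f(z)\Phi(z)\,d\mu,\qquad
\|\Phi\|_2^2=\int_0^\infty\!\!\int_0^1|\Phi(z)|^2\,d\mu.
\]
The sum of the divisors of $n$ is $\sigma(n)$, and $\tau_j$ is the $j$-fold divisor function. We freely use $\tau_j(mn)\leq\tau_j(m)\tau_j(n)$, $\tau_j(n)^2\leq\tau_{j^2}(n)$ and $\sum_{n\leq N}\tau_j(n)/n\leq(1+\log N)^j$. A star restricts a sum to reduced residue classes. The Ramanujan sum $c_d(n)=\sum^*_{b\,(d)}e(bn/d)$ is real and even in $n$, and satisfies
\begin{equation}\label{eq:Ramanujan}
|c_d(n)|\leq(d,n),\qquad
\sum_{d\mid m}c_d(n)=\begin{cases}m&\text{if }m\mid n,\\0&\text{otherwise.}\end{cases}
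\end{equation}

\section{Outline of the Paper}

In Section \ref{sec:AFE} we replace two of the three factors of $L(f,\half)^3$ by Dirichlet polynomials of length about $\sqrt q$. The third factor is the integral of $f$ along the imaginary axis. The Hecke relation turns the product into a linear combination of terms
\[
\chi(a)\int_0^\infty y^{k/2}f\Big(\frac bd+iy\Big)\frac{dy}{y},\qquad (b,d)=1,
\]
with $ad$ at most about $q$.

These lines are well placed on the modular curve. Suppose that $a=1$ and $d\leq q/2$. If $(c,\delta)$ is the bottom row of an element of $\Gamma_1(q)$, then $cb+\delta d\equiv d\pmod q$, so $|cz+\delta|\geq1$ on the line $x=b/d$. Thus every point of the line is a highest point of its orbit. We thicken the line to the cone $|x-b/d|\leq y$ and cut it at height $y=a/(qd)$.

The upper parts of the cones cover the modular curve a bounded number of times. By Bessel's inequality, their contribution to the moment is then controlled by the $L^2$ norms of explicit step functions, which we estimate in Section \ref{sec:A}. The functional equation turns the lower parts into Dirichlet series of length $ad$. These are short enough for the classical large sieve, and we treat them in Section \ref{sec:B}. The two mean value inequalities that we need are proved in Section \ref{sec:Orthogonality}.

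\section{Approximate Functional Equation}\label{sec:AFE}

For $(d,q)=1$, let
\[
f_d(z)=\sumstar_{b\,(d)}f\Big(z+\frac bd\Big)=\sum_{n\geq1}c_d(n)\lambda_f(n)n^{\frac{k-1}2}e(nz),
\qquad
L_d(f,s)=\sum_{n\geq1}\frac{c_d(n)\lambda_f(n)}{n^s},
\]
and define $\bar f_d$ in the same way from $\bar f$. Given $b$ coprime to $d$, choose $\gamma=\left(\begin{smallmatrix}*&b\\qb'&d\end{smallmatrix}\right)\in\Gamma_0(q)$. For $w\in\HH$ and $z=-1/(q(w+b'/d))$, we have
\[
qb'z+d=\frac{wd}{w+b'/d},\qquad \gamma z=\frac bd-\frac1{qd^2w}.
\]
Hence modularity and \eqref{eq:Fricke} give
\[
f\Big(\frac bd-\frac{1}{qd^2w}\Big)=\eta_f\chi(d)(d\sqrt q\,w)^k\,\bar f\Big(w+\frac{b'}d\Big).
\]
Since $qbb'\equiv-1\pmod d$, the map $b\mapsto b'$ permutes the reduced classes mod $d$. Let $\omega\in\HH$ and $\omega'=-1/\omega$. Summing over $b$ and taking $w=v\omega'$, we get
\begin{equation}\label{eq:Flip}
y^{k/2}f_d(y\omega)=\eta_f\chi(d)(\omega')^k\,v^{k/2}\bar f_d(v\omega')\qquad\text{whenever } y,v>0,\quad yv=\frac1{qd^2}.
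\end{equation}
In particular, $f_d(y\omega)$ decays rapidly as $y\to0$ and as $y\to\infty$. For $\Re s>1$,
\[
\int_0^\infty y^{s+\frac{k-1}2}f_d(y\omega)\frac{dy}y=L_d(f,s)\int_0^\infty y^{s+\frac{k-1}2}e(y\omega)\frac{dy}y.
\]
The last integral equals $\Gamma(s+\frac{k-1}2)(-2\pi i\omega)^{-s-\frac{k-1}2}$, so $L_d(f,s)$ is entire and the identity persists at $s=\half$. We split the integral on the left at $y=Y>0$ and apply \eqref{eq:Flip} to the lower part. With $V_\omega(u)=\int_u^\infty v^{k/2-1}e(v\omega)\,dv$, this gives
\begin{equation}\label{eq:AFE}
V_\omega(0)L_d(f,\half)=\int_Y^\infty y^{k/2}f_d(y\omega)\frac{dy}y
+\eta_f\chi(d)(\omega')^k\sum_{n\geq1}\frac{c_d(n)\overline{\lambda_f(n)}}{\sqrt n}V_{\omega'}\Big(\frac n{qd^2Y}\Big).
\end{equation}

\subsection{Reduction to a Twisted Second Moment}

Put $S_f(X)=\sum_{n\leq X}\lambda_f(n)n^{-1/2}$. When $d=1$, $\omega=i$ and $Y=q^{-1/2}$, both terms on the right of \eqref{eq:AFE} have the same modulus as
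\[
\sum_{n\geq1}\frac{\lambda_f(n)}{\sqrt n}V_i\Big(\frac n{\sqrt q}\Big)=\int_0^\infty S_f(u\sqrt q)\,u^{k/2-1}e^{-2\pi u}\,du.
\]
Since $|S_f(X)|\leq2X$, the range $u\geq\sqrt q$ contributes $O(1)$. We take fourth powers, apply H\"older's inequality and multiply by $|L(f,\half)|^2$ to obtain
\[
|L(f,\half)|^6\ll|L(f,\half)|^2+\int_0^{\sqrt q}\big|L(f,\half)S_f(u\sqrt q)^2\big|^2e^{-u}\,du.
\]
Now $S_f(1)=1$, $S_f(X)=0$ for $X<1$, and $\int_0^\infty(1+u^4)e^{-u}du$ converges. It therefore suffices to prove that, for $1\leq X<q$,
\begin{equation}\label{eq:Goal}
\E\big|L(f,\half)S_f(X)^2\big|^2\ll H^2(\log q)^9,\qquad H=\max(1,X^2/q).
\end{equation}
From now on we fix such an $X$ and put $D=qH$, so that $X^2\leq D$ and $q\leq D\leq q^2$.

\subsection{Applying the Hecke Relation}

Let $\nu_g(n)$ be the number of factorizations $n=n_1n_2$ with $n_1,n_2\leq X/g$. It vanishes unless $g^2n\leq D$ and, because $X<q$, unless $(gn,q)=1$. By \eqref{eq:Hecke},
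\[
S_f(X)^2=\sum_{g,n\geq1}\frac{\chi(g)\nu_g(n)\lambda_f(n)}{g\sqrt n}.
\]
For $(n,q)=1$ and $\Re s>1$, \eqref{eq:Hecke} and \eqref{eq:Ramanujan} give
\begin{equation}\label{eq:HeckeOnL}
\lambda_f(n)L(f,s)=\sum_{hm=n}\frac{\chi(h)}{h^s}\sum_{l\geq1}\frac{\lambda_f(ml)}{l^s}
=\sum_{hm=n}\frac{\chi(h)}{h^sm^{1-s}}\sum_{d\mid m}L_d(f,s).
\end{equation}
We continue the outer expressions to $s=\half$, substitute, and write $a=gh$. The result is
\begin{equation}\label{eq:Expansion}
L(f,\half)S_f(X)^2=\sum_{a,d\geq1}\chi(a)\rho(a,d)L_d(f,\half),
\end{equation}
where
\[
\rho(a,d)=\sum_{\substack{m\geq1\\ d\mid m}}\frac{\beta(a,m)}m,\qquad
\beta(a,m)=\frac1a\sum_{gh=a}\nu_g(hm).
\]
Thus $\rho(a,d)=0$ unless $ad\leq D$ and $(ad,q)=1$, and all sums over $a,d$ are restricted accordingly. From $\nu_g(hm)\leq\tau_2(h)\tau_2(m)$ we get $0\leq\beta(a,m)\leq\tau_3(a)\tau_2(m)/a$. Consequently
\begin{equation}\label{eq:RhoSize}
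0\leq\rho(a,d)\ll\frac{\tau_3(a)\tau_2(d)}{ad}(\log q)^2,
\end{equation}
and by \eqref{eq:Ramanujan}, for $n\geq1$,
\begin{equation}\label{eq:RhoSum}
0\leq\sum_{d}\rho(a,d)c_d(n)=\sum_{m\mid n}\beta(a,m)\leq\frac{\tau_3(a)}a\tau_3(n).
\end{equation}

\subsection{Averaging over Rays}

Let $\psi(\xi)=\operatorname{sgn}\xi$ for $|\xi|\leq1$ and $\psi(\xi)=0$ otherwise. Its Fourier transform is
\begin{equation}\label{eq:PsiHat}
\widehat\psi(v)=\int_{-1}^1\psi(\xi)e(-v\xi)\,d\xi=\frac{2\sin^2\pi v}{\pi iv},\qquad\widehat\psi(0)=0.
\end{equation}
The vanishing at $0$ is our reason for choosing an odd function. Define
\[
\Psi_d(z)=\sum_{\substack{b\in\Z\\(b,d)=1}}\psi\Big(\frac{x-b/d}y\Big).
\]
This function has period $1$. It is bounded, since each class of $b$ mod $d$ contributes $0$ or $\pm1$.

In \eqref{eq:AFE}, take $Y=a/(qd)$ and $\omega=\xi+i$, multiply by $\psi(\xi)$, and integrate over $\xi$. The left side becomes $\kappa L_d(f,\half)$, where
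\[
\kappa=\int_0^\infty v^{k/2-1}e^{-2\pi v}\,\widehat\psi(-v)\,dv=\frac{2i}\pi\int_0^\infty v^{k/2-2}e^{-2\pi v}\sin^2(\pi v)\,dv\neq0.
\]
After the substitution $x=b/d+\xi y$, the first term on the right becomes $[f,\mathbf 1_{y\geq Y}\Psi_d]$. In the second term, the weight attached to $n$ becomes $W(n/(ad))$, where
\begin{equation}\label{eq:W}
W(u)=\int_{-1}^1\psi(\xi)(\omega')^kV_{\omega'}(u)\,d\xi\ll e^{-u}\qquad(u\geq0).
\end{equation}
The bound holds because $|\omega'|\leq1$ and $\Im\omega'\geq\half$. Inserting all this in \eqref{eq:Expansion}, we arrive at the exact formula
\[
\kappa\,L(f,\half)S_f(X)^2=\mathcal A_f+\eta_f\mathcal B_f,
\]
where
\begin{align*}
\mathcal A_f&=\sum_a\chi(a)[f,\Phi_a],\qquad \Phi_a(z)=\sum_{d\geq a/(qy)}\rho(a,d)\Psi_d(z),\\
\mathcal B_f&=\sum_{a,d}\chi(ad)\rho(a,d)\sum_{n\geq1}\frac{c_d(n)\overline{\lambda_f(n)}}{\sqrt n}W\Big(\frac n{ad}\Big).
\end{align*}
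Since $\kappa$ depends only on $k$, the next two propositions imply \eqref{eq:Goal}, and with it Theorem \ref{thm:Main}.

\begin{prop}\label{prop:A}
We have $\E|\mathcal A_f|^2\ll H^2(\log q)^9$.
\end{prop}

\begin{prop}\label{prop:B}
We have $\E|\mathcal B_f|^2\ll H^2(\log q)^9$.
\end{prop}

\section{Orthogonality}\label{sec:Orthogonality}

Fix a fundamental domain $\mathcal F$ for $\Gamma_0(q)$ and a set $\mathcal R$ of representatives for $\Gamma_\infty\backslash\Gamma_0(q)$, where $\Gamma_\infty=\{\pm\left(\begin{smallmatrix}1&n\\0&1\end{smallmatrix}\right):n\in\Z\}$. Modulo integer translations, the sets $\gamma\mathcal F$ with $\gamma\in\mathcal R$ tile the strip $0\leq x<1$. Let $(c_\gamma,\delta_\gamma)$ be the bottom row of $\gamma$, and put $j_\gamma(z)=c_\gamma z+\delta_\gamma$. Since $\Im\gamma z=y/|j_\gamma(z)|^2$, for given $z$ and $Y>0$ only finitely many $\gamma\in\mathcal R$ have $\Im\gamma z\geq Y$.

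If $\gamma,\gamma_0\in\mathcal R$ and $w=\gamma_0z$, then the bottom row $(c,\delta)$ of $\gamma\gamma_0^{-1}$ satisfies
\begin{equation}\label{eq:Row}
cw+\delta=\frac{j_\gamma(z)}{j_{\gamma_0}(z)},\qquad q\mid c,\qquad\delta\delta_{\gamma_0}\equiv\delta_\gamma\pmod q,\qquad\gcd(c,\delta)=1.
\end{equation}
For fixed $\gamma_0$, this row determines $\gamma$.

\begin{lem}\label{lem:Classical}
Let $N\geq q$, and let $\alpha_n$ be complex numbers for which the right side below is finite. For each $\chi$,
\[
\sumh_{f\in\mathcal H_\chi}\Big|\sum_{n\geq1}\alpha_n\lambda_f(n)\Big|^2\ll\frac Nq\sum_{n\geq1}e^{n/N}|\alpha_n|^2.
\]
\end{lem}

\begin{proof}
Put $Y=1/(4\pi N)$ and fix $z$. Among the $\gamma\in\mathcal R$ with $\Im\gamma z\geq Y$, if there are any, let $\gamma_0$ minimize $\Im\gamma z$. For each of these $\gamma$, the row in \eqref{eq:Row} has $|cw+\delta|\leq1$. So $c$ is a multiple of $q$ with $|c|\leq1/Y$, and each $c$ allows at most three values of $\delta$. Hence there are $O(N/q)$ such $\gamma$. For any $G(z)=\sum_n\lambda_G(n)n^{(k-1)/2}e(nz)$ in $S_k(\Gamma_0(q),\chi)$, Parseval's identity now gives
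\[
\sum_{n\geq1}e^{-n/N}|\lambda_G(n)|^2\ll\sum_{n\geq1}|\lambda_G(n)|^2\int_{nY}^\infty v^{k-2}e^{-4\pi v}dv=\int_Y^\infty\!\!\int_0^1y^k|G|^2d\mu\ll\frac Nq\|G\|^2.
\]
Let $A_f=\sum_n\alpha_n\lambda_f(n)$ and take $G=\sum_f\overline{A_f}\,f/\|f\|^2$. By Cauchy's inequality,
\[
\|G\|^2=\sum_f\frac{|A_f|^2}{\|f\|^2}=\sum_{n}\alpha_n\lambda_G(n)\ll\Big(\frac Nq\sum_ne^{n/N}|\alpha_n|^2\Big)^{1/2}\|G\|,
\]
and the lemma follows.
\end{proof}

The second lemma makes use of the average over $\chi$.

\begin{lem}\label{lem:Cones}
Let $a$ run over a finite set of positive integers coprime to $q$. For each $a$, let $\Phi_a$ be a bounded measurable function on $\HH$ which has period $1$ and vanishes for small $y$. Suppose that
\begin{equation}\label{eq:Lattice}
\#\{(t,u)\in\Z^2:|tz+u|\leq2a/q\}\leq M\qquad\text{whenever }\Phi_a(z)\neq0.
\end{equation}
Then
\[
\E\Big|\sum_a\chi(a)[f,\Phi_a]\Big|^2\ll M\sum_a\|\Phi_a\|_2^2.
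\]
\end{lem}

\begin{proof}
Put $\epsilon_\gamma(z)=(j_\gamma(z)/|j_\gamma(z)|)^k$, so that $(\Im\gamma z)^{k/2}f(\gamma z)=\chi(\delta_\gamma)\epsilon_\gamma(z)y^{k/2}f(z)$. Folding the strip onto $\mathcal F$ gives
\[
\sum_a\chi(a)[f,\Phi_a]=\int_{\mathcal F}y^{k/2}f(z)P_\chi(z)\,d\mu,\qquad
P_\chi(z)=\sum_a\sum_{\gamma\in\mathcal R}\chi(a\delta_\gamma)\epsilon_\gamma(z)\Phi_a(\gamma z).
\]
The functions $y^{k/2}f/\|f\|$ with $f\in\mathcal H_\chi$ are orthonormal in $L^2(\mathcal F,d\mu)$. We apply Bessel's inequality for each $\chi$, and then include the characters of the other parity by positivity. Orthogonality of characters yields
\[
\E\Big|\sum_a\chi(a)[f,\Phi_a]\Big|^2\ll\frac1{\phi(q)}\sum_{\chi\bmod q}\int_{\mathcal F}|P_\chi|^2d\mu
=\int_{\mathcal F}\ \sumstar_{r\,(q)}\Big|\sum_{(a,\gamma)\in\mathcal S(r,z)}\epsilon_\gamma(z)\Phi_a(\gamma z)\Big|^2d\mu,
\]
where $\mathcal S(r,z)$ is the finite set of pairs with $a\delta_\gamma\equiv r\pmod q$ and $\Phi_a(\gamma z)\neq0$. We claim that $\#\mathcal S(r,z)\leq M$. Granting this, Cauchy's inequality bounds the right side by
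\[
M\int_{\mathcal F}\sum_a\sum_{\gamma\in\mathcal R}|\Phi_a(\gamma z)|^2d\mu=M\sum_a\|\Phi_a\|_2^2.
\]

To prove the claim, choose $(a_0,\gamma_0)\in\mathcal S(r,z)$ with $a_0|j_{\gamma_0}(z)|$ maximal, and put $w=\gamma_0z$. For $(a,\gamma)\in\mathcal S(r,z)$, let $(c,\delta)$ be the row in \eqref{eq:Row}. Maximality gives $a|cw+\delta|\leq a_0$, and the congruence $a\delta_\gamma\equiv a_0\delta_{\gamma_0}$ gives $a\delta\equiv a_0\pmod q$. So there are integers $t,u$ with
\[
ac=qt,\qquad a\delta=a_0+qu,\qquad |q(tw+u)+a_0|\leq a_0.
\]
In particular $|tw+u|\leq2a_0/q$. The pair $(t,u)$ determines $a=\gcd(qt,a_0+qu)$, hence $(c,\delta)$, and hence $\gamma$. Since $\Phi_{a_0}(w)\neq0$, the claim follows from \eqref{eq:Lattice}.
\end{proof}

\section{Proof of Proposition \ref{prop:A}}\label{sec:A}

We show that the functions $\Phi_a$ of Section \ref{sec:AFE} satisfy \eqref{eq:Lattice} with $M=45H$, and that
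\begin{equation}\label{eq:Norm}
\|\Phi_a\|_2^2\ll H\frac{\tau_3(a)^2}{a^2}(\log q)^9.
\end{equation}
Since $\sum_a\tau_3(a)^2/a^2$ converges, Lemma \ref{lem:Cones} then gives the proposition.

\subsection{Counting Lattice Points}

If $\Phi_a(z)\neq0$, there is a reduced fraction $b/d$ with
\[
ad\leq qH,\qquad y\geq\frac a{qd},\qquad\Big|x-\frac bd\Big|\leq y.
\]
Suppose that $|tz+u|\leq2a/q$. Then $|t|y$ and $|tx+u|$ are both at most $2a/q$, and so
\[
|t|\leq2d,\qquad|tb+ud|\leq d\big(|tx+u|+|t|y\big)\leq\frac{4ad}q\leq4H.
\]
The integer $tb+ud$ therefore takes at most $9H$ values. Each value determines $t$ mod $d$, which leaves at most five choices of $t$, and then $u$ is determined. This proves \eqref{eq:Lattice} with $M=45H$.

\subsection{The Norm of $\Phi_a$}

Let $a\leq D$ and put $y_0=a^2/(qD)$, so that $y_0\geq q^{-3}$. Since $d\leq D/a$, the function $\Phi_a$ vanishes for $y<y_0$. For $y\geq y_0$ we write $\Phi_a=\Phi'-\Phi''$, where
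\[
\Phi'(z)=\sum_{d\geq1}\rho(a,d)\Psi_d(z),\qquad\Phi''(z)=\sum_{d<a/(qy)}\rho(a,d)\Psi_d(z),
\]
and we set $\Phi'=\Phi''=0$ for $y<y_0$.

As a function of $x$, $\Psi_d$ has $n$th Fourier coefficient $c_d(n)\,y\,\widehat\psi(ny)$, which vanishes for $n=0$. By Parseval's identity, \eqref{eq:RhoSum} and \eqref{eq:PsiHat},
\[
\|\Phi'\|_2^2=2\sum_{n\geq1}\Big(\sum_d\rho(a,d)c_d(n)\Big)^2\int_{y_0}^\infty|\widehat\psi(ny)|^2dy
\ll\frac{\tau_3(a)^2}{a^2}\sum_{n\geq1}\frac{\tau_3(n)^2}n\min\Big(1,\frac{q^3}n\Big).
\]
The minimum is at most $(q^3/n)^{1/\log q}\ll n^{-1/\log q}$. Hence the last sum is $\ll\zeta(1+1/\log q)^9\ll(\log q)^9$.

The function $\Phi''$ vanishes unless $y_0\leq y<a/q$. For such $y$, distinct fractions with denominators less than $a/(qy)$ differ by at least
\[
\frac{q^2y^2}{a^2}\geq\frac{q^2y_0}{a^2}\,y=\frac yH.
\]
So at most $2H+1$ of them lie within $y$ of any given $x$. Cauchy's inequality and \eqref{eq:RhoSize} give
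\[
\int_0^1|\Phi''(x+iy)|^2dx\leq(2H+1)\sum_d2y\,\phi(d)\rho(a,d)^2
\ll Hy\,\frac{\tau_3(a)^2}{a^2}(\log q)^4\sum_{d\leq D}\frac{\tau_2(d)^2}d.
\]
The last sum is $\ll(\log q)^4$, and $\int_{y_0}^{a/q}dy/y=\log(D/a)\leq2\log q$. Thus $\|\Phi''\|_2^2$ also satisfies the bound in \eqref{eq:Norm}. This proves \eqref{eq:Norm} and Proposition \ref{prop:A}. \qed

\section{Proof of Proposition \ref{prop:B}}\label{sec:B}

Grouping the terms according to $r=ad$, we have
\[
\overline{\mathcal B_f}=\sum_{n\geq1}\lambda_f(n)\sum_{r\leq D}\bar\chi(r)\alpha_r(n),\qquad
\alpha_r(n)=\frac{\overline{W(n/r)}}{\sqrt n}\sum_{ad=r}\rho(a,d)c_d(n).
\]
We apply Lemma \ref{lem:Classical} with $N=D$ for each $\chi$, and then sum over all $\chi$ mod $q$. A residue class mod $q$ contains at most $H+1$ integers $r\leq D$, and $|W(n/r)|^2\ll e^{-2n/D}$ by \eqref{eq:W}. Therefore
\begin{align*}
\E|\mathcal B_f|^2&\ll H\sum_{n\geq1}\frac{e^{n/D}}{\phi(q)}\sum_{\chi\bmod q}\Big|\sum_{r\leq D}\bar\chi(r)\alpha_r(n)\Big|^2\\
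&\ll H^2\sum_{r\leq D}\sum_{n\geq1}\frac{e^{-n/D}}n\Big(\sum_{ad=r}\rho(a,d)c_d(n)\Big)^2.
\end{align*}
Since $|c_d(n)|\leq(d,n)$,
\[
\sum_{n\geq1}\frac{e^{-n/D}}nc_d(n)^2\leq\sum_{g\mid d}g^2\sum_{l\geq1}\frac{e^{-l/D}}{gl}\ll\sigma(d)\log q.
\]
Minkowski's inequality in the sum over $n$, followed by \eqref{eq:RhoSize}, now gives
\[
\E|\mathcal B_f|^2\ll H^2\log q\sum_{r\leq D}\Big(\sum_{ad=r}\rho(a,d)\sqrt{\sigma(d)}\Big)^2\ll H^2(\log q)^5\sum_{r\leq D}\frac{\theta(r)^2}r,
\]
where
\[
\theta(r)=\sum_{ad=r}\frac{\tau_3(a)}{\sqrt a}\,\tau_2(d)\sqrt{\frac{\sigma(d)}d}.
\]
The function $\theta$ is multiplicative, with $\theta(p)=2+O(p^{-1/2})$ and $\theta(p^j)\leq\sqrt2\,\tau_5(p^j)$. By Mertens' estimate,
\[
\sum_{r\leq D}\frac{\theta(r)^2}r\leq\prod_{p\leq D}\Big(1+\frac4p+O(p^{-3/2})\Big)\ll(\log q)^4.
\]
This proves Proposition \ref{prop:B} and completes the proof of Theorem \ref{thm:Main}. \qed

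\end{document}
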